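\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\bd}{{\bm\delta}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Finite hypergeometric functions and varieties\\ with minimal cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the trace to $\Q$ of any finite hypergeometric function is, up to sign and a power of $q$, the difference between the point counts of an explicit projective rational homology manifold and of projective space.
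\end{abstract}

\section{Introduction}

Finite hypergeometric functions, which go back to Greene \cite{greene} and Katz \cite{esde}, arise when the $\Gamma$-factors of a hypergeometric series are replaced by Gauss sums. We recall the definition. Let $\ba=(\alpha_1,\ldots,\alpha_d)$ and $\bb=(\beta_1,\ldots,\beta_d)$, with $d\ge1$, be disjoint multisets in $\Q/\Z$, and let $N$ be their least common denominator. Let $\psi$ be a non-trivial additive character of $\F_q$, let $\omega$ generate the characters of $\F_q^\times$, and put $g(m)=\sum_{x\ne0}\omega(x)^m\psi(x)$. For $q\equiv1\pmod N$ and $t\in\F_q^\times$ one sets
\begin{equation}\label{classical}
H_q(\ba,\bb|t)=\frac1{1-q}\sum_{m=0}^{q-2}\ \prod_{i=1}^d
\frac{g(m+\alpha_i(q-1))\,\overline{g(m+\beta_i(q-1))}}
{g(\alpha_i(q-1))\,\overline{g(\beta_i(q-1))}}\ \omega(t)^m .
\end{equation}

The parameters are \emph{defined over $\Q$} if there are positive integers $p_i,q_j$, with $p_i\neq q_j$ for all $i,j$, such that
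$$\prod_{i=1}^d\frac{X-e^{2\pi\sqrt{-1}\alpha_i}}{X-e^{2\pi\sqrt{-1}\beta_i}}
=\frac{\prod_{i=1}^r(X^{p_i}-1)}{\prod_{j=1}^s(X^{q_j}-1)} .$$
In that case Beukers, Cohen and Mellit \cite{bcm} extend $H_q$ to all $q$ prime to $N$ by
\begin{equation}\label{overQ}
H_q(\ba,\bb|t)=\frac{(-1)^{r+s}}{1-q}\sum_{m=0}^{q-2}q^{s(m)-s(0)}
\prod_ig(p_im)\prod_jg(-q_jm)\ \omega(\epsilon M^{-1}t)^m .
\end{equation}
Here $M=\prod p_i^{p_i}/\prod q_j^{q_j}$, $\epsilon=(-1)^{\sum q_j}$, and $s(m)$ is the smaller of $\#\{i:q-1\mid p_im\}$ and $\#\{j:q-1\mid q_jm\}$. Their main theorem concerns the variety $V_\lambda$ of points of $\PP^{r+s-1}$ with non-zero coordinates, $\sum x_i=\sum y_j$ and $\lambda\prod x_i^{p_i}=\prod y_j^{q_j}$.

\begin{theorem}[{\cite[Thm 1.5]{bcm}}]\label{bcmthm}
Suppose that $\gcd(p_1,\ldots,q_s)=1$ and $M\lambda\ne0,1$. Then $V_\lambda$ has a completion with
$$|\overline{V_\lambda}(\F_q)|=P_{rs}(q)+(-1)^{r+s-1}q^{\min(r,s)-1}H_q(\ba,\bb|M\lambda),$$
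where $P_{rs}(q)=\sum_m\binom{r-1}m\binom{s-1}m(q^{r+s-m-2}-q^m)/(q-1)$.
\end{theorem}

The completion is called non-singular in \cite{bcm}, but in general it has quotient singularities, see \cite[\S3]{rrv}. What matters for the motive is that it is a \emph{rational homology manifold}: its local cohomology with $\Q_\ell$-coefficients is everywhere that of a non-singular point.

The model for such theorems is the count $q+1\mp H_q(1/2,1/2;1,1|t)$ on the Legendre curve, see \cite{ono}. There the main term is the number of points of a projective space. In Theorem \ref{bcmthm} this happens only if $\min(r,s)=1$ or $r=s=2$. In all other cases $\overline{V_\lambda}$ carries additional cohomology, often of much larger dimension than the hypergeometric part.

Abdelraouf \cite{abd} has extended Theorem \ref{bcmthm} to parameters with $\sum(\alpha_i-\beta_i)\in\frac12\Z$, for $q$ split in their cyclotomic field of definition. His formula contains the same polynomial $P_{rs}$, and one hypergeometric sum for each character of a cyclic group. Kelly and Voight \cite{kv} treat all parameters by means of a partial compactification of Euler's integral, again with additional terms. In the Dwork family Katz \cite{dwork} identifies the eigenspaces with hypergeometric sheaves. These have no repeated parameters on one of the two sides.

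In this paper we obtain a formula of the Legendre shape for all parameters. Let
$$\Gamma=\{\sigma\in(\Z/N)^\times:\ \sigma\ba=\ba,\ \sigma\bb=\bb\},\qquad K=\Q(\zeta_N)^\Gamma .$$
So $K$ is the field of definition. Following Beukers \cite{beukers}, one can define $H_q$ whenever $q\bmod N$ lies in $\Gamma$. We recall this in Section \ref{gauss}, where we also check that it agrees with (\ref{classical}) and (\ref{overQ}). Since point counts are integers, we take each conjugate once and put
$$T_q(t)=\sum_{j\in(\Z/N)^\times/\Gamma}H_q(j\ba,j\bb|t)\quad\text{if }q\bmod N\in\Gamma,
\qquad T_q(t)=0\quad\text{otherwise}.$$
If the parameters are defined over $\Q$, then $T_q(t)=H_q(\ba,\bb|t)$ for all $q$ prime to $N$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $\ba,\bb$ be any disjoint multisets of $d$ elements of $\Q/\Z$. There are integers $n,k\ge0$ and, for every non-zero element $t$ of a field in which $N$ is invertible, an explicit projective variety $X_t$ of dimension $n$ over that field, with the following properties.
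\begin{enumerate}
\item If the field is $\F_q$, then
$$|X_t(\F_q)|=1+q+\cdots+q^n+(-1)^nq^k\,T_q(t).$$
\item If $t\ne1$, then $X_t$ is a rational homology manifold, and outside a single point it has only quotient singularities. Its cohomology consists of the powers of an ample class and a primitive part of dimension $d\,[K:\Q]$ in degree $n$.
\item If one of $\ba,\bb$ has no repeated element, the family can be chosen such that for $t\neq1$ the variety $X_t$ is geometrically the quotient of a non-singular hypersurface in $\PP^{n+1}$ by a finite group.
\end{enumerate}
\end{theorem}

Every projective variety of dimension $n$ carries the $n+1$ powers of an ample class, so no cohomology can be removed. Besides replacing $P_{rs}$ by this optimal main term, the formula does away with the three hypotheses of Theorem \ref{bcmthm}: definition over $\Q$, the condition on the gcd, and $t\ne1$.

For parts 1 and 2 we can take
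\begin{equation}\label{nk}
n=4d-z+2b-1,\qquad k=2d-z+b .
\end{equation}
Here $z$ is the number of integers among the $\alpha_i,\beta_j$. The number $b$ is the size of the set $B_0$ of all $\sigma/\rho\in\Q/\Z$, where $\sigma\in\Gamma$ and $\rho$ is a prime divisor of $N$ which is not itself the denominator of a parameter. Here are two examples, obtained by substitution in (\ref{nk}).

\begin{corollary}
For $\ba=(1/2,1/2,1/2,1/2)$, $\bb=(1,1,1,1)$ and odd $q$ we have
$$|X_t(\F_q)|=1+q+\cdots+q^{11}-q^4H_q(\ba,\bb|t).$$
\end{corollary}

For comparison, the main term of Theorem \ref{bcmthm} in this case is
$$1+22q+85q^2+120(q^3+q^4+q^5+q^6)+85q^7+22q^8+q^9 .$$

\begin{corollary}
Let $\ba=(1/7,2/7,4/7)$ and $\bb=(1,1,1)$, so that $K=\Q(\sqrt{-7})$. If $q$ is a non-zero square modulo $7$, then
$$|X_t(\F_q)|=1+q+\cdots+q^8+q^3\bigl(H_q(\ba,\bb|t)+H_q(-\ba,\bb|t)\bigr).$$
If $q$ is a non-square modulo $7$, then $X_t$ has as many points as $\PP^8$.
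\end{corollary}

If one gives up completeness, the singularities can be removed altogether and the main term becomes a monomial.

\begin{theorem}\label{cubic}
For any $\ba,\bb$ as above there is a hypersurface $U\subset\A^{m+1}$ of degree at most $3$ over $\Z[1/N][t,t^{-1}]$, all of whose fibres are non-singular, and an integer $k'$, such that
$$|U_t(\F_q)|=q^m-(-1)^nq^{k'}T_q(t)$$
for all $q$ prime to $N$ and all $t\in\F_q^\times$. For complex $t\ne0,1$ the reduced rational cohomology of $U_t$ lies in a single degree and has dimension $d\,[K:\Q]$.
\end{theorem}

The optimal main term has a price. The variety $X_t$ is not a completion of $V_\lambda$, and its dimension is usually larger. One would also like to have quotient singularities at every point. Part 3 of Theorem \ref{main} achieves this unless both $\ba$ and $\bb$ have repeated elements. In that case we do not know in general whether the exceptional point can be avoided.

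The construction starts from Katz's exponential sum on the torus $t\xi_1\cdots\xi_d=\eta_1\cdots\eta_d$. We impose this equation with a multiplier and, as in \cite{dwork}, produce the multiplicative characters from a diagonal group. Auxiliary Fermat terms remove all unwanted characters and supply the normalizing Gauss sums. A permutation action of $\Gamma$ reduces the multiplicity of each conjugate to one. Finally, the point count itself shows that the exceptional point is rationally smooth.

\section{Gauss sums attached to multisets}\label{gauss}

Fix an embedding of $\overline{\F}_q^{\,\times}$ in $\C^\times$ which extends $\omega$, and call it $\omega$ again. Let $\bd$ be a finite multiset in $\Q/\Z$, with denominators prime to $q$, such that $q\bd=\bd$. Split it into cycles $\delta,q\delta,\ldots,q^{f-1}\delta$. Let $R_\bd$ be the product of the fields $\F_{q^f}$, one for each cycle, with norm $\Nm$ and trace $\Tr$ to $\F_q$. Let $\chi_\bd$ be the character of $R_\bd^\times$ whose components are $\xi\mapsto\omega(\xi)^{\delta(q^f-1)}$. Put
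$$g_\bd(m)=\sum_{\xi\in R_\bd^\times}\chi_\bd(\xi)\,\omega(\Nm\xi)^m\,\psi(\Tr\xi).$$
This is a product of Gauss sums, one for each cycle, and it does not depend on the starting points of the cycles. If $z_\bd(m)$ is the multiplicity of $-m/(q-1)$ in $\bd$, then
\begin{equation}\label{abs}
g_{\bd\cup\bd'}(m)=g_\bd(m)g_{\bd'}(m),\qquad |g_\bd(m)|^2=q^{|\bd|-z_\bd(m)} .
\end{equation}
Unions of multisets are taken with multiplicities, and $|\bd|$ is the number of elements.

\begin{definition}\label{defH}
For $q\bmod N\in\Gamma$ and $t\in\F_q^\times$ we put
$$H_q(\ba,\bb|t)=\frac1{1-q}\sum_{m=0}^{q-2}
\frac{g_\ba(m)\,\overline{g_\bb(m)}}{g_\ba(0)\,\overline{g_\bb(0)}}\ \omega(t)^m .$$
\end{definition}

For $q\equiv1\pmod N$ this is (\ref{classical}). Orthogonality of characters gives
\begin{equation}\label{katzsum}
\sum_{\substack{\xi\in R_\ba^\times,\ \eta\in R_\bb^\times\\ t\Nm\xi=\Nm\eta}}
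\chi_\ba(\xi)\overline{\chi_\bb(\eta)}\,\psi(\Tr\xi-\Tr\eta)
=-g_\ba(0)\overline{g_\bb(0)}\,H_q(\ba,\bb|t).
\end{equation}

We use the following form of \cite[Thm 8.4.2]{esde}. There the unnormalized sum has weight $2d-1$, and our normalizing factor has weight $2d-z$.

\begin{theorem}[Katz]\label{purity}
Let $q\equiv1\pmod N$ and $t\in\F_q\setminus\{0,1\}$. There are algebraic numbers $\lambda_1,\ldots,\lambda_d$, all of whose conjugates have absolute value $q^{(z-1)/2}$, such that $H_{q^\nu}(\ba,\bb|t)=\sum_i\lambda_i^\nu$ for all $\nu\ge1$.
\end{theorem}

We also need the Hasse--Davenport relation without a congruence condition on $q$. This version is known as well, and we include a short derivation.

\begin{lemma}\label{hd}
Let $a$ be prime to $q$ and write $[a]=\frac1a\Z/\Z$. Then
$$g_{[a]}(m)/g_{[a]}(0)=-\omega(a)^{-am}g(am).$$
\end{lemma}

\begin{proof}
Consider the two functions of $u\in\F_q^\times$ given by $\sum_{\Nm\xi=u}\chi_{[a]}(\xi)\psi(\Tr\xi)$ and $\sum_{x^a=u}\psi(ax)$. Up to sign, the first is the trace function of a sheaf which geometrically is the Kloosterman sheaf attached to all characters of order dividing $a$, see \cite[8.8]{gkm}. The second is the trace function of the direct image of $\mathcal L_{\psi(ax)}$ under $x\mapsto x^a$. These sheaves are geometrically irreducible and geometrically isomorphic \cite[5.6.2]{gkm}. Hence the two functions are proportional, and so are their multiplicative Fourier transforms $g_{[a]}(m)$ and $\omega(a)^{-am}g(am)$. The constant is found by taking $m=0$.
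\end{proof}

\begin{corollary}
If the parameters are defined over $\Q$, then Definition \ref{defH} agrees with (\ref{overQ}).
\end{corollary}

\begin{proof}
There is a multiset $\bd$ with $\ba\cup\bd=\bigcup_i[p_i]$ and $\bb\cup\bd=\bigcup_j[q_j]$, and $z_\bd(m)=s(m)$. By (\ref{abs}),
$$g_\ba(m)\overline{g_\bb(m)}=q^{s(m)-|\bd|}\prod_ig_{[p_i]}(m)\prod_j\overline{g_{[q_j]}(m)} .$$
Divide by the value at $m=0$, and use Lemma \ref{hd} and $\overline{g(m)}=\omega(-1)^mg(-m)$.
\end{proof}

\section{Counting points on quotients}\label{quotients}

We set up a construction which will be used twice. Let $\bd_+,\bd_-$ be $\Gamma$-stable multisets in $\frac1N\Z/\Z$, and let $B$ be a $\Gamma$-stable set of non-zero elements of $\frac1N\Z/\Z$. We introduce variables $w_v$, each with a \emph{label} $\delta_v\in\frac1N\Z/\Z$ and a \emph{sign} $\varepsilon_v$.
\begin{itemize}
\item The \emph{main} variables: one with label and sign $(\delta,+)$ for each $\delta\in\bd_+$, and one with $(-\delta,-)$ for each $\delta\in\bd_-$.
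\item The \emph{auxiliary} variables: for each main variable with non-zero label, one with the opposite label and the opposite sign; and for each $\delta\in B$ a pair with $(\delta,+)$ and $(-\delta,-)$.
\end{itemize}
Number the copies of each repeated element of $\bd_\pm$. Then $\Gamma$ permutes the variables by multiplying the labels and keeping these numbers, so that $\delta_{\sigma v}=\sigma\delta_v$. Let $z'$ be the number of main variables with label $0$. The number of main variables plus the number of auxiliary variables is $2\kappa+z'$, where
$$\kappa=|\bd_+|+|\bd_-|-z'+|B| .$$

\begin{assumption}\label{labels}
The labels of the auxiliary variables generate $\frac1N\Z/\Z$, and for each prime $\rho\mid N$ one of them has order $\rho$.
\end{assumption}

Let $D$ be a multiple of $N$ with the same prime factors, and let $c\mid D$. We take a variable $\tau$ with $\tau^c=t$, and possibly one more variable $u$. The $w_v$ have weight $1$, $\tau$ has weight $0$, and $u$ has a weight $e>0$. Consider a polynomial
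$$F=\sum_v\varepsilon_vw_v^D+Q$$
of weight $D$, where $Q$ does not contain the auxiliary variables.

The group $\mu=\prod_v\mu_D$ acts diagonally on the $w_v$. We suppose that it acts on $\tau$ and $u$ through $\Gamma$-invariant characters which involve only the main coordinates, that the first of these has image $\mu_c$, and that $F$ is invariant. We also suppose that the diagonal $\mu_D\subset\mu$ acts according to the weights. Put
$$\Theta:\mu\to\mu_N,\quad \Theta(h)=\prod_vh_v^{D\delta_v},\qquad G=\ker\Theta\rtimes\Gamma .$$
This makes sense because permuting the coordinates by an element of $\Gamma$ raises $\Theta$ to a power prime to $N$. The group $G$ is finite \'etale over $\Z[1/N]$. It contains the diagonal $\mu_D$, since the labels add up to zero. It is transitive on the $c$ values of $\tau$, since by Assumption \ref{labels} any choice of the main coordinates of $h$ extends to an element of $\ker\Theta$.

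Let $n+2$ be the number of variables of positive weight. Define
$$W_t=\bigl(\{\tau^c=t\}\times\A^{n+2}\bigr)/G .$$
The group $\mathbb G_m/\mu_D\cong\mathbb G_m$ acts on $W_t$, and $F$ is a function of degree one for this action.

\begin{definition}\label{defX}
Let $Y_\tau$ be the hypersurface $F=0$ in the weighted projective space of the variables of positive weight. We define $X_t$ as the quotient by $G$ of the family of the $Y_\tau$ over the finite scheme $\tau^c=t$.
\end{definition}

So $X_t$ is defined over the field containing $t$. Geometrically it is the quotient of one $Y_\tau$ by the stabilizer of $\tau$ in $G$.

Now let the ground field be $\F_q$. For $\sigma\in\Gamma$ let $\Phi_\sigma$ be the map given by $(\Phi_\sigma w)_v=w_{\sigma v}^q$, $\tau\mapsto\tau^q$ and $u\mapsto u^q$. If $q\bmod N\in\Gamma$ we write $\Phi=\Phi_q$.

In that case the solutions of $\Phi\xi=\xi$ on a cycle $v,qv,\ldots,q^{f-1}v$ form a copy of $\F_{q^f}$, with coordinate $\xi_v$. If $\xi\ne0$, each of the $D^f$ solutions of $w^D=\xi$ determines a unique $h\in\mu_D^f$ with $\Phi w=hw$. For any $\delta\in\frac1D\Z$ with $(q^f-1)\delta\in\Z$ we have the telescoping product
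\begin{equation}\label{telescope}
\prod_{i=0}^{f-1}h_{q^iv}^{D\delta q^i}
=\prod_{i=0}^{f-1}\bigl(w_{q^{i+1}v}^q/w_{q^iv}\bigr)^{D\delta q^i}
=\xi_v^{\delta(q^f-1)} .
\end{equation}
If $\xi=0$, then $w=0$ and $h$ is arbitrary. Thus the average of the character (\ref{telescope}) over the $D^f$ pairs $(h,w)$ above $\xi$ is $\omega(\xi_v)^{\delta(q^f-1)}$, where the value at $0$ is $1$ for the trivial character and $0$ otherwise.

For $q\bmod N\in\Gamma$ and $j\in(\Z/N)^\times$ put
$$S_j=D^{-|\bd_+|-|\bd_-|}\sum_h\omega(\Theta(h))^j\sum_{\Phi P=hP}\psi(F(P)),$$
where the auxiliary coordinates are omitted from $h$, from the point $P$ and from $F$.

\begin{proposition}\label{count}
Let $E=\sum_{P\in W_t(\F_q)}\psi(F(P))$. Then
$$|X_t(\F_q)|=1+q+\cdots+q^n+E/q .$$
If $q\bmod N\notin\Gamma$, then $E=0$. Otherwise
$$E=\frac{(-1)^{z'}q^\kappa}{|\Gamma|}\sum_{j\in(\Z/N)^\times}
\frac{S_j}{g_{j\bd_+}(0)\,\overline{g_{j\bd_-}(0)}} .$$
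\end{proposition}

\begin{proof}
The points of $W_t(\F_q)$ are the Frobenius-stable $G$-orbits of geometric points. Hence, for any function $\phi$ on $\F_q$,
\begin{equation}\label{burnside}
\sum_{P\in W_t(\F_q)}\phi(F(P))
=\frac1{|G|}\sum_{\sigma\in\Gamma}\ \sum_{h\in\ker\Theta}\ \sum_{\Phi_\sigma P=hP}\phi(F(P)).
\end{equation}
Take $\phi=1$. Each twisted form of $\A^{n+2}$ has $q^{n+2}$ points, and by transitivity the average number of admissible $\tau$ is one. So $|W_t(\F_q)|=q^{n+2}$. Let $N_a$ be the number of points of $W_t(\F_q)$ with $F=a$. Since $F$ has degree one, $N_a=N_1$ for $a\ne0$. From $N_0+(q-1)N_1=q^{n+2}$ and $N_0-N_1=E$ we get $N_0=q^{n+1}+(q-1)E/q$. Above each point of $X_t(\F_q)$ lies a $\mathbb G_m$-orbit with $q-1$ rational points. So $|X_t(\F_q)|=(N_0-1)/(q-1)$, which is the first assertion.

Now take $\phi=\psi$ in (\ref{burnside}) and detect $\ker\Theta$ by characters:
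$$E=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}\ \sum_{j\bmod N}\ \frac1{|\mu|}\sum_{h\in\mu}\omega(\Theta(h))^j
\sum_{\Phi_\sigma P=hP}\psi(F(P)).$$
For fixed $\sigma$ and $j$, the term is a product of one factor for each $\sigma$-cycle of auxiliary variables and one factor for all remaining variables.

Suppose that a prime $\rho\mid N$ divides $j$. On a cycle whose labels have order $\rho$ the character $\Theta^j$ is trivial. The factor of this cycle is $\sum_{\xi\in\F_{q^f}}\psi(\pm\Tr\xi)=0$.

Suppose next that $j$ is a unit and $\sigma\not\equiv q\pmod N$. Since the auxiliary labels generate $\frac1N\Z/\Z$, there is a cycle on which $j\sigma\delta_v\ne jq\delta_v$. So there is an $h'$ supported on this cycle with $\Theta(\Phi_\sigma h'/h')^j\ne1$. The substitution $(h,w)\mapsto(h\,\Phi_\sigma h'/h',\,h'w)$ multiplies the factor of the cycle by this root of unity. So that factor vanishes.

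There remain the terms with $\sigma\equiv q$ and $j$ a unit. By (\ref{telescope}), each cycle of auxiliary variables then gives a Gauss sum with non-trivial character. Reversing both label and sign conjugates such a sum. So the pairs coming from $B$ contribute $q^{|B|}$. The other auxiliary variables contribute the conjugates of the non-trivial Gauss sums in $g_{j\bd_+}(0)\overline{g_{j\bd_-}(0)}$. The $z'$ trivial Gauss sums in this product equal $-1$. Hence all auxiliary variables together contribute $(-1)^{z'}q^\kappa/\bigl(g_{j\bd_+}(0)\overline{g_{j\bd_-}(0)}\bigr)$. The remaining factor is $S_j$.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

In this section we prove parts 1 and 2 of Theorem \ref{main}. Take $\bd_+=\ba$, $\bd_-=\bb$ and $B=B_0$. Then Assumption \ref{labels} holds and $z'=z$. Call the main variables $x_1,\ldots,x_d,y_1,\ldots,y_d$, and write $x=x_1\cdots x_d$ and $y=y_1\cdots y_d$. Since $\ba$ and $\bb$ are disjoint, $N\ge2$. Let $c>d$ be a power of $N$, and put $D=Nc$ and $e=N(c-d)$. Our polynomial is
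\begin{equation}\label{F}
F=\sum_{i=1}^dx_i^D-\sum_{i=1}^dy_i^D+u\,(\tau x^N-y^N)+\sum_{v\ \mathrm{auxiliary}}\varepsilon_vw_v^D .
\end{equation}
If $h\in\mu$ multiplies $x$ by $h_x$ and $y$ by $h_y$, we let it multiply $\tau$ by $(h_y/h_x)^N$ and $u$ by $h_y^{-N}$. The conditions of Section \ref{quotients} are satisfied. The numbers $n$ and $\kappa$ are the $n$ and $k$ of (\ref{nk}). Note that $n\ge2$, because $z\le d$.

\begin{lemma}\label{Sj}
We have $S_j=-q\,g_{j\ba}(0)\overline{g_{j\bb}(0)}\,H_q(j\ba,j\bb|t)$.
\end{lemma}

\begin{proof}
Fix $h$ and all coordinates of $P$ except $u$. Then $u$ runs over an $\F_q$-line, on which $u(\tau x^N-y^N)$ is a linear form with values in $\F_q$. So summation over $u$ gives a factor $q$ and imposes the condition $\tau x^N=y^N$.

Consider a point $(\tau,x_1,\ldots,y_d)$ with $x=y=0$, say $x_i=y_l=0$. Let $h'$ have a primitive $D$-th root of unity $\zeta$ in these two positions and $1$ elsewhere. It fixes the point, including $\tau$. So the set of $h$ which occur with this point is stable under multiplication by $h'$. But $\Theta(h')^j=\zeta^{Dj(\alpha_i-\beta_l)}\ne1$, because $\alpha_i\ne\beta_l$ and $j$ is a unit. Hence these points contribute nothing.

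At the other points all $x_i,y_i$ are non-zero and $\tau=(y/x)^N$. Put $\xi=(x_i^D)_i$ and $\eta=(y_i^D)_i$. These are units of $R_{j\ba}$ and $R_{j\bb}$, and the condition $\tau^c=t$ reads $t\Nm\xi=\Nm\eta$. By (\ref{telescope}), $S_j$ is therefore $q$ times the left-hand side of (\ref{katzsum}) for the parameters $j\ba,j\bb$.
\end{proof}

Since $n\equiv z+1\pmod2$, Proposition \ref{count} and Lemma \ref{Sj} give
\begin{equation}\label{E}
E=(-1)^nq^{k+1}T_q(t).
\end{equation}
This proves part 1 of Theorem \ref{main}. We turn to the geometry.

\begin{lemma}\label{onepoint}
If $t\ne1$, then $Y_\tau$ is non-singular outside the point $O$ at which all $w_v$ vanish.
\end{lemma}

\begin{proof}
The weighted scaling action is free off the $u$-axis. So it suffices to show that all critical points of $F$ lie on this axis. At a critical point the auxiliary variables vanish and $\tau x^N=y^N$. In particular $x=0$ if and only if $y=0$. If both vanish, then so do all partial derivatives of $x^N$ and $y^N$, because $N\ge2$. It follows that all $x_i$ and $y_i$ are zero. If neither vanishes, then
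$$c\,x_i^D=-u\tau x^N=-uy^N=c\,y_l^D$$
for all $i,l$. Hence $x^D=y^D$ and $t=(y/x)^D=1$, a contradiction.
\end{proof}

So $Y_\tau$ is normal and irreducible, and $X_t$ has only quotient singularities outside the image of $O$, which we call $O$ again.

\begin{proposition}\label{rhm}
If $t\ne1$, then $X_t$ is a rational homology manifold. Its Betti numbers are those of $\PP^n$, except that the $n$-th is larger by $d\,[K:\Q]$.
\end{proposition}

\begin{proof}
Both assertions are geometric. We can spread $X_t$ out over a finitely generated ring in which $Nt(t-1)$ is invertible. By generic base change \cite[Th.\ finitude]{sga}, the cohomology and the local cohomology at $O$ are constant on a dense open subset of the base. So we may assume that the field is $\F_q$ with $q\equiv1\pmod N$. Write $X=X_t$.

Replacing $u$ by an $e$-th power in (\ref{F}) gives a hypersurface in $\PP^{n+1}$, on which $\Q_\ell[n]$ is perverse. Geometrically, and up to universal homeomorphism, $X$ is obtained from it by taking quotients by finite groups. So the complex $\Q_\ell[n]$ on $X$ is a direct summand of the direct image of a perverse sheaf under a finite map. Hence it is perverse. It has no non-zero quotient supported at a point, and outside $O$ it agrees with the intersection complex $IC$. We obtain an exact sequence of perverse sheaves
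$$0\to L\to\Q_\ell[n]\to IC\to0,$$
where $L$ is a Frobenius module placed at $O$. Taking stalks shows that $L=\mathcal H^{-1}(IC)_O$. By the purity of $IC$ \cite[5.3]{bbd}, all weights of $L$ are at most $n-1$.

In the Grothendieck group of Frobenius modules we have
$$(-1)^n[L]=[H^*(X)]-[IH^*(X)] .$$
Call a virtual module \emph{symmetric} if the weights $i$ and $2n-i$ have the same multiplicity for every $i$. By Poincar\'e duality $[IH^*(X)]$ is symmetric. The weights of $[H^*(X)]$ can be read off from part 1 of Theorem \ref{main}, applied to all extensions of $\F_q$. By Theorem \ref{purity} they are $0,2,\ldots,2n$, each once, together with $2k+z-1=n$, with multiplicity $(-1)^nd\,[K:\Q]$. So $[H^*(X)]$ is symmetric too. Hence $L$ is symmetric and has all weights below $n$, which forces $L=0$.

Thus $\Q_\ell[n]=IC$ is self-dual, which means that $X$ is a rational homology manifold. Moreover $H^i(X)$ is pure of weight $i$, so the list of weights gives the Betti numbers.
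\end{proof}

The powers of an ample class are non-zero and account for the Betti numbers of $\PP^n$. This completes the proof of part 2.

\section{Quotients of non-singular hypersurfaces}

We now prove part 3 of Theorem \ref{main}. Interchanging $\xi$ and $-\eta$ in (\ref{katzsum}) shows that $H_q(\ba,\bb|t)=H_q(-\bb,-\ba|1/t)$. So we may assume that $\bb$ has no repeated element. Let $\bb'$ be its complement in $[N]$. Note that every $\alpha_i$ belongs to $\bb'$. We shall cancel $\bb'$ against $[N]$, which is the mechanism found by Katz in the Dwork family \cite{dwork}.

In Section \ref{quotients} take $\bd_+=\bd=\ba\cup\bb'$, which has $N$ elements, take $\bd_-$ empty, and take $B=[N]\setminus\{0\}$. Put $D=c=N$ and
$$F=x_1^N+\cdots+x_N^N-N\tau x+\sum_{v\ \mathrm{auxiliary}}\varepsilon_vw_v^N,\qquad x=x_1\cdots x_N .$$
There is no variable $u$, and $h$ multiplies $\tau$ by $h_x^{-1}$. At a critical point we have $x_i^N=\tau x$ for all $i$. So either all variables vanish or $t=\tau^N=1$. Hence $Y_\tau\subset\PP^{n+1}$ is non-singular for $t\ne1$. Here $n=2\kappa+z'-2$.

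Write $\nu(m)=q^{z_{\bb'}(m)}$. So $\nu(m)=q$ if $-m/(q-1)$ occurs in $\bd$, and $\nu(m)=1$ otherwise.

\begin{lemma}\label{Sdwork}
For this polynomial $S_j=\nu(0)\,g_{j\bd}(0)\,H_q(j\ba,j\bb|t)$.
\end{lemma}

\begin{proof}
After replacing $\ba,\bb$ by $j\ba,j\bb$ we may assume that $j=1$. Put $\xi=(x_i^N)_i\in R_\bd$.

If $\xi$ is a unit, the condition on $\tau$ says that $a=\tau x$ lies in $\F_q$ and $a^N=t\Nm\xi$. By (\ref{telescope}) the units contribute
\begin{equation}\label{units}
\sum_{\xi\in R_\bd^\times}\chi_\bd(\xi)\psi(\Tr\xi)\sum_{a^N=t\Nm\xi}\psi(-Na)
=\frac1{q-1}\sum_{m=0}^{q-2}g_\bd(m)\overline{\gamma(m)}\,\omega(t)^m,
\end{equation}
where $\gamma(m)=\omega(N)^{-Nm}g(Nm)$.

If $\xi$ is not a unit, $F$ does not depend on $\tau$. The number of $\tau$ with $\tau^N=t$ and $\tau^{q-1}h_x=1$ is
$$\sum_m\omega(t)^m\omega(h_x)^{Nm/(q-1)},$$
where $m$ runs over the residues modulo $q-1$ with $q-1\mid Nm$. By (\ref{telescope}), such an $m$ contributes $\omega(t)^m$ times the sum of $\chi_\bd(\xi)\omega(\Nm\xi)^m\psi(\Tr\xi)$ over the non-units, with the convention at $0$ made there.

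If no component of the character $\chi_\bd\cdot(\omega^m\circ\Nm)$ is trivial, this sum is zero. If some component is trivial, the sum over all of $R_\bd$ is zero, so the non-units give $-g_\bd(m)$. The second case occurs exactly when $\nu(m)=q$, and then $\gamma(m)=-1$. So the effect of the non-units is to multiply the $m$-th term of (\ref{units}) by $\nu(m)$.

By Lemma \ref{hd}, $\gamma(m)=-g_\bb(m)g_{\bb'}(m)/\bigl(g_\bb(0)g_{\bb'}(0)\bigr)$. Therefore
$$S_1=\frac1{1-q}\sum_{m=0}^{q-2}\nu(m)|g_{\bb'}(m)|^2\,
\frac{g_\ba(m)\overline{g_\bb(m)}}{\overline{g_\bb(0)g_{\bb'}(0)}}\ \omega(t)^m .$$
By (\ref{abs}) the product $\nu(m)|g_{\bb'}(m)|^2$ does not depend on $m$. Replacing it by its value at $m=0$ gives the lemma.
\end{proof}

Proposition \ref{count} now gives part 1 of Theorem \ref{main} for this family, with $k=\kappa-1+z_{\bb'}(0)$. For $t\ne1$ the variety $X_t$ has only quotient singularities. By the Lefschetz hyperplane theorem for $Y_\tau$, its cohomology is that of $\PP^n$ outside degree $n$. The point count and Theorem \ref{purity} give the middle Betti number. This completes the proof of Theorem \ref{main}.

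\section{Non-singular affine varieties}

\begin{proof}[Proof of Theorem \ref{cubic}]
Carry out the construction of Section \ref{proofmain} over $R=\Z[1/N][t,t^{-1}]$. The ring of $G$-invariants is a finitely generated graded $R$-algebra with degree zero part $R$, and $F$ is an element of degree one. The geometric points of its fibres are the $G$-orbits, that is, the points of $W_t$.

Choose homogeneous generators $Z_1=F,Z_2,\ldots,Z_a$ of positive degrees. After adding enough monomials in them as further generators, we may assume that the relations are generated by weighted homogeneous polynomials $f_1,\ldots,f_l$ of ordinary degree at most $2$. Put $m=a+l-1$ and define $U\subset\A^{m+1}$ by $C=1$, where
$$C=Z_1+V_1f_1(Z)+\cdots+V_lf_l(Z).$$
Give $V_i$ the weight $1-\deg f_i$. Then $C$ has weight one. By Euler's identity it lies in the ideal of its partial derivatives, in every characteristic. So all fibres of $U$ are non-singular.

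Summation over the $V_i$ shows that $\sum\psi(C)=q^lE$, where the sum extends over $\F_q^{m+1}$. By homogeneity this does not depend on the non-trivial character $\psi$. Hence, by (\ref{E}),
$$|U_t(\F_q)|=\frac{q^{m+1}-q^lE}q=q^m-(-1)^nq^{k+l}T_q(t).$$

Finally let $t\ne0,1$ be complex, and use rational coefficients. Write $\widetilde H_c$ for cohomology with compact support with the top class removed. Let $(S,f)$ be either $(W_t,F)$ or $(\A^{m+1},C)$. In both cases $H_c^*(S)$ consists of the top class only, and $\{\mathrm{Re}\,f>0\}\cong\{f=1\}\times\mathbb R^2$ by homogeneity. Therefore
$$H_c^i(\{\mathrm{Re}\,f\le0\})\cong\widetilde H_c^{i-1}(\{f=1\}).$$

Project $\{\mathrm{Re}\,C\le0\}$ to the space of the $Z_i$. Outside $W_t$ the fibres are closed half-spaces, whose cohomology with compact support vanishes. The part above $W_t$ is $\{\mathrm{Re}\,F\le0\}\times\C^l$. It follows that $\widetilde H_c^i(U_t)\cong\widetilde H_c^{i-2l}(\{F=1\})$.

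The variety $\{F=1\}\subset W_t$ is the complement of $X_t$ in the projectivization of $W_t$, which has the rational cohomology of $\PP^{n+1}$. By Proposition \ref{rhm}, its $\widetilde H_c^*$ is the primitive cohomology of $X_t$, placed in degree $n+1$. Poincar\'e duality on $U_t$ finishes the proof.
\end{proof}

\end{document}
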